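\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,multicol}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\bu}{\mathbf U}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\es}{es}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\X}{X}

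\begin{document}

\title{PBW bases and normal polytopes in type $\tt B$ revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two theorems of Backhaus and Kus on the PBW filtration in type $\tt B$. For $\tt B_3$ an exchange argument reduces the problem to six dimensions, which are counted by hand, and we recover their polytope. For the weights $m\omega_i$ of $\tt B_n$ we use the restriction to $\lie{so}_{2i}$ and row insertion. This gives the defining relations of the associated graded space for every $i$, and shows that $V(m\omega_i)$ is favourable for every $m$ if $i\le 3$ or $i=n$.
\end{abstract}

\maketitle

\section{Introduction}

The PBW filtration turns an irreducible module $V(\lambda)$ of a simple Lie algebra into a cyclic module $\gr V(\lambda)$ over the polynomial ring $S(\lie n^-)$. In types $\tt A$ and $\tt C$, Feigin, Fourier and Littelmann found the relations of this module and a monomial basis indexed by the lattice points of a normal polytope \cite{FFL1,FFL2}. Bases of this kind lead to favourable modules, and hence to toric degenerations of flag varieties \cite{FFL3}.

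In type $\tt B_n$, multiples of $\omega_1$ and $\omega_n$ were considered in \cite{BD}. Backhaus and Kus \cite{BK} settled all weights of $\tt B_3$, and the weights $m\omega_i$ with $i\le3$ or $n\le4$. Their method was applied to $\tt D_4$ in \cite{G1}. Makhlin \cite{M} and Gornitskii \cite{G2} constructed monomial bases for all weights of $\tt B_n$, but with a weighted degree and a non--homogeneous order respectively, so these results do not describe $\gr V(\lambda)$.

The aim of this paper is to simplify the proofs of the two theorems of \cite{BK}. The notation is explained in Sections~\ref{sec2} and~\ref{sec3}.

\begin{thmA}
Let $\lie g$ be of type $\tt B_3$. For $\lambda\in P^+$ let $P(\lambda)$ be the polytope of \cite{BK}, recalled in Section~\ref{sec5}, and let $S(\lambda)$ be its set of lattice points. Then $P(\lambda)$ is normal, and the following holds for all $\lambda,\mu\in P^+$.
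\begin{enumerate}
\item The vectors $\X^{\bs}v_\lambda$, $\bs\in S(\lambda)$, are a basis of $\gr V(\lambda)$ and, for any ordering of the factors, of $V(\lambda)$.
\item $S(\lambda)+S(\mu)=S(\lambda+\mu)$.
\item $\ch_q\gr V(\lambda)=\sum_{\bs\in S(\lambda)}e^{\lambda-\wt(\bs)}q^{|\bs|}$, and setting $q=1$ gives $\ch V(\lambda)$.
\item $\gr V(\lambda+\mu)\cong S(\lie n^-)(v_\lambda\otimes v_\mu)\subseteq\gr V(\lambda)\otimes\gr V(\mu)$ as $S(\lie n^-)$--modules.
\item $V(\lambda)$ is favourable.
\end{enumerate}
\end{thmA}

In \cite{BK}, part (2) comes from a case analysis of nineteen inequalities, and the equality $|S(\lambda)|=\dim V(\lambda)$ from a computer count at $220$ weights. We start instead from the essential monomials of the fundamental modules. For a suitable order they fall into ten simple families, and a product of them can be rearranged by exchanging two letters at a time. This leaves six dimensions to check. The inequalities then come out of Hall's marriage theorem and one piecewise linear change of coordinates.

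\begin{thmB}
Let $\lie g$ be of type $\tt B_n$ and $1\le i\le n$.
\begin{enumerate}
\item[(a)] For $\lambda\in\Z_+\omega_i$ we have $\gr V(\lambda)\cong S(\lie n^-)/\mathbf I_\lambda$, where
$$\mathbf I_\lambda=S(\lie n^-)\big(\bu(\lie n^+)\circ\spa\{x_{-\beta}^{\lambda(\beta^\vee)+1}\mid\beta\in R^+\}\big).$$
\item[(b)] If $i\le3$ or $i=n$, there are normal polytopes $P(\lambda)$, $\lambda\in\Z_+\omega_i$, such that statements (1)--(5) of Theorem~A hold for all $\lambda,\mu\in\Z_+\omega_i$.
\end{enumerate}
\end{thmB}

This contains the second theorem of \cite{BK}. That theorem asserts (a) and the existence of such polytopes for $i\le3$ or $n\le4$, and for $i\ge 3$ it requires an even multiple of $\omega_i$ in (2), (4) and (5). The parity condition disappears because we use other polytopes than the double Dyck path polytopes of \cite{BK}. We make no claim about the latter, nor about bases for $3<i<n$. Part (a) for arbitrary $i$ is one part of the conjecture in \cite[Section~4]{BK}. In our proof a dimension estimate replaces the straightening along Dyck paths, and a lemma on row insertion replaces the case analysis for the Minkowski property.

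Several of the tools are borrowed. Essential monomials and their description as initial terms are due to Vinberg (see \cite{FFL3,G2}). The reduction to degree two is a form of the subalgebra basis criterion \cite{RS}; it appears in \cite[Section~3]{G2}, and a uniform approach covering $\tt B_3$ is announced in \cite{G1}. The use of the RSK correspondence for initial terms of minors goes back to \cite{Stu}, and Feigin and Makhlin \cite{FM} use it with Greene's theorem to prove a Minkowski property in type $\tt A$. The short roots are placed in the last column as in \cite{M}. Our change of coordinates is a combinatorial mutation in the spirit of \cite{ACGK}.

Section~\ref{sec2} fixes notation and recalls some classical results. Section~\ref{sec3} reduces the basis theorems to an inclusion and a count. Rectangular weights are treated in Section~\ref{sec4} and $\lie{so}_7$ in Section~\ref{sec5}; these two sections are independent of each other. Favourable modules are discussed in Section~\ref{sec6}.

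\section{Preliminaries}\label{sec2}

\subsection{}
Let $\lie g=\lie{so}_{2n+1}=\lie n^-\oplus\lie h\oplus\lie n^+$ and $\lie b=\lie h\oplus\lie n^+$. We assume $n\ge2$, since for $\lie{sl}_2$ everything is clear. The set $R^+$ of positive roots consists of the $\ve_p\pm\ve_q$ ($p<q$) and the $\ve_p$, and $P^+$ is the set of dominant integral weights. We have $\omega_i=\ve_1+\dots+\ve_i$ for $i<n$ and $2\omega_n=\ve_1+\dots+\ve_n$. Put $R_i^+=\{\beta\in R^+\mid\omega_i(\beta^\vee)>0\}$.

The space $\C^{2n+1}$ has a basis $e_{-n},\dots,e_n$ with $(e_p,e_q)=\delta_{p,-q}$. We write the general element of $\lie n^-$ as $x=\sum_\beta z_\beta x_{-\beta}$, and scale the root vectors so that
$$xe_p=z_{\ve_p}e_0+\sum_{q>p}\big(z_{\ve_p-\ve_q}e_q+z_{\ve_p+\ve_q}e_{-q}\big)-\sum_{1\le q<p}z_{\ve_q+\ve_p}e_{-q},\qquad 1\le p\le n.$$

Let $V(\lambda)$ be the irreducible module with highest weight vector $v_\lambda$. For any semisimple Lie algebra, the annihilator of $v_\lambda$ in $\bu(\lie n^-)$ is the left ideal generated by the $x_{-\alpha}^{\lambda(\alpha^\vee)+1}$ with $\alpha$ simple \cite[\S21.4]{H}.

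\subsection{}\label{branching}
We need the classical branching rules \cite[\S8.1]{GW}. The restriction of an irreducible module of highest weight $\lambda$ from $\lie{so}_N$ to $\lie{so}_{N-1}$ is multiplicity free. In $\ve$--coordinates, the highest weights $\nu$ that occur are those with $\nu_p-\lambda_p\in\Z$ and
\begin{align*}
&\lambda_1\ge\nu_1\ge\lambda_2\ge\dots\ge\lambda_k\ge|\nu_k| &&\text{if } N=2k+1,\\
&\lambda_1\ge\nu_1\ge\lambda_2\ge\dots\ge\nu_{k-1}\ge|\lambda_k| &&\text{if } N=2k.
\end{align*}

\subsection{}\label{rsk}
All tableaux are semistandard; for the following facts see \cite[Chapters 3 and 4]{F}. Let $a$ be a $3\times r$ matrix over $\Z_+$. Its \emph{word} is read column by column from the left, where column $k$ contributes $1^{a_{1k}}2^{a_{2k}}3^{a_{3k}}$. Row insertion of the word gives a tableau $T$ with entries $\le3$. Recording the column of $a$ responsible for each new box gives a tableau $Q$ with entries $\le r$. The map $a\mapsto(T,Q)$ is a bijection onto the pairs of such tableaux of equal shape.

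A \emph{path} is a chain in $\{1,2,3\}\times\{1,\dots,r\}$ for the componentwise order. For a set $\bp$ of positions let $a(\bp)$ be the sum of the corresponding entries. By Greene's theorem the shape $\mu$ of $T$ satisfies
$$\mu_1=\max a(\bp),\qquad\mu_1+\mu_2=\max a(\bp\cup\bq),$$
where $\bp,\bq$ run over all paths. Deleting the last row of $a$ deletes the entries $3$ from $T$, and deleting the last column deletes the entries $r$ from $Q$.

\subsection{}\label{minuscule}
Order $\Pi=\{(p,q)\mid1\le p<q\le n+1\}$ componentwise. Standard monomial theory for the minuscule weight $\omega_n$ shows that $\dim V(m\omega_n)$ is the number of order preserving maps $\Pi\to\{0,\dots,m\}$ (Seshadri; see \cite{P}). By \cite{St}, this is also the number of maps $\Pi\to\Z_+$ whose sum along every chain is at most $m$.

\section{PBW filtration and initial monomials}\label{sec3}

\subsection{}
Let $V(\lambda)_d$ be the span of the vectors obtained from $v_\lambda$ by applying at most $d$ elements of $\lie n^-$. Then $\gr V(\lambda)=\bigoplus_dV(\lambda)_d/V(\lambda)_{d-1}$ is a cyclic $S(\lie n^-)$--module, and $\ch_q$ denotes its character, with $q$ recording $d$. The annihilator of $v_\lambda$ is stable under the adjoint action $\circ$ of $\lie n^+$ on $S(\lie n^-)=S(\lie g/\lie b)$, so it contains $\mathbf I_\lambda$. For $\bs\in\Z_+^{R^+}$ put
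$$\X^\bs=\prod x_{-\beta}^{s_\beta},\qquad z^\bs=\prod z_\beta^{s_\beta},\qquad|\bs|=\sum s_\beta,\qquad\wt(\bs)=\sum s_\beta\beta.$$
We identify $\bs$ with $z^\bs$, so that Minkowski sums become products of sets of monomials.

A total order $\prec$ on the variables is always extended to the homogeneous reverse lexicographic order. Thus $\bs\prec\bt$ if $|\bs|<|\bt|$, or if $|\bs|=|\bt|$ and $s_\beta>t_\beta$ at the smallest variable where they differ. The \emph{initial monomial} of a polynomial is its smallest monomial, and its \emph{lowest form} is its non--zero homogeneous component of least degree.

We call $\bs$ \emph{essential} if $\X^\bs v_\lambda\notin\spa\{\X^\bt v_\lambda\mid\bt\prec\bs\}$. As the order refines the degree, this can be read in $\gr V(\lambda)$ or, with any ordering of the factors, in $V(\lambda)$. The set $\es(\lambda)$ of essential exponents indexes a basis of both spaces.

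\subsection{}
Let $M$ be a finite--dimensional module over $\bu(\lie n^-)$ or $S(\lie n^-)$ with cyclic vector $v$, on which $\lie n^-$ acts nilpotently. We attach to it the space of polynomials
$$F(M)=\{\xi(\exp(x)v)\mid\xi\in M^*\}\subseteq\C[z_\beta\mid\beta\in R^+].$$
The vectors $x^dv$ span $M$, so $\dim F(M)=\dim M$. Since $\exp(x)(v\otimes v')=\exp(x)v\otimes\exp(x)v'$, the submodule of $M\otimes M'$ generated by $v\otimes v'$ gives the span of products $F(M)F(M')$. In particular $F(V(\lambda+\mu))=F(V(\lambda))F(V(\mu))$.

For $\xi\in V(\lambda)^*$, the polynomial $\xi(\exp(x)v_\lambda)$ has no terms of degree $<d$ exactly when $\xi$ vanishes on $V(\lambda)_{d-1}$. Its part of degree $d$ is then the polynomial of the induced functional on $V(\lambda)_d/V(\lambda)_{d-1}$. Hence $F(\gr V(\lambda))$ is the span of the lowest forms of $F(V(\lambda))$. Its elements are the sums $\sum_\bs\xi(\X^\bs v_\lambda)z^\bs/\prod s_\beta!$, so \emph{$\es(\lambda)$ is the set of initial monomials of either space}. Initial monomials are multiplicative, and therefore
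\begin{equation}\label{semigroup}
\Gamma(\lambda):=\es(\omega_1)^{m_1}\cdots\es(\omega_n)^{m_n}\subseteq\es(\lambda),\qquad\lambda=\sum m_i\omega_i.
\end{equation}

\begin{prop}\label{reduction}
Let $\Lambda$ be $P^+$ or $\Z_+\omega_i$. Let $P(\lambda)\subseteq\R_+^{R^+}$, $\lambda\in\Lambda$, be polytopes given by a finite system of integral inequalities, linear and homogeneous in $(\bs,\lambda)$. Suppose that, for some order, their sets of lattice points satisfy
\begin{equation}\label{goal}
S(\lambda)\subseteq\Gamma(\lambda)\quad\text{and}\quad|S(\lambda)|=\dim V(\lambda)\qquad\text{for all }\lambda\in\Lambda.
\end{equation}
Then $S(\lambda)=\Gamma(\lambda)=\es(\lambda)$, the polytopes are normal, and statements (1)--(4) of Theorem~A hold for $\lambda,\mu\in\Lambda$.
\end{prop}

\begin{proof}
The equalities follow from \eqref{semigroup}, and they give (1)--(3). By (2), every lattice point of $kP(\lambda)=P(k\lambda)$ is a sum of $k$ points of $S(\lambda)$. Applying this to an integral multiple of a vertex shows that the vertices are lattice points. Thus $P(\lambda)$ is normal.

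The embedding $V(\lambda+\mu)\subseteq V(\lambda)\otimes V(\mu)$ respects the filtrations, so it induces a surjection from $\gr V(\lambda+\mu)$ onto $S(\lie n^-)(v_\lambda\otimes v_\mu)$. The dimension of the target is
$$\dim F(\gr V(\lambda))F(\gr V(\mu))\ge|\es(\lambda)\es(\mu)|=\dim V(\lambda+\mu),$$
which proves (4).
\end{proof}

\subsection{}\label{fundamental}
We now describe the fundamental modules that will be needed. For fixed $i$ let $E=\spa\{e_1,\dots,e_i\}$, and let $W$ be the space with ordered basis $e_{i+1},\dots,e_n,e_{-n},\dots,e_{-i-1},e_0$. It has dimension $r=2(n-i)+1$. Let $A$ be the $i\times r$ matrix whose row $A_p$ is the $W$--component of $xe_p$. Let $B$ be the skew $i\times i$ matrix with $B_{pq}=z_{\ve_p+\ve_q}$ for $p<q$. The variables in $A$ and $B$ are the $z_\beta$ with $\beta\in R_i^+$. For $i=3$ we also put
$$b_0=1,\qquad(b_1,b_2,b_3)=(B_{23},B_{31},B_{12}),\qquad A_0=b_1A_1+b_2A_2+b_3A_3.$$

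\begin{lem}\label{forms}
Let $i<n$. The space $F(\gr V(\omega_i))$ contains the following polynomials.
\begin{itemize}
\item For $i=1$: the constant $1$, the entries $A_{1k}$, and $(A_1,A_1)$.
\item For $i=2$: $1$, $B_{12}$, $B_{12}^2$, all $A_{pk}$, $B_{12}A_{pk}$ and $(A_p,A_q)$, and the $2\times2$ minors of $A$.
\item For $i=3$: all $b_pb_q$, $b_pA_{qk}$ and $(A_p,A_q)$ with $0\le p,q\le3$, the $2\times2$ minors of the matrix with rows $A_0,\dots,A_3$, and the $3\times3$ minors of $A$.
\end{itemize}
\end{lem}

\begin{proof}
For $\beta\notin R_i^+$ the element $x_{-\beta}$ acts by zero on $\gr V(\omega_i)$. So $z_\beta$ occurs in no lowest form, and we may set it to zero. Then
$$\exp(x)e_p=e_p+A_p+\sum_{q=1}^iC_{pq}e_{-q},\qquad C=B+G,\qquad G_{pq}=-\tfrac12(A_p,A_q).$$
As $V(\omega_i)=\Lambda^i\C^{2n+1}$, we have to find lowest forms in the span of the minors, of all sizes, of $(A\,|\,C)$. For $i\le2$ it suffices to split $C$ into $B$ and $G$ and to take the lowest forms of the other minors.

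Let $i=3$ and $b=(b_1,b_2,b_3)^T$. The entries of $C$ give $b_p$ and $(A_p,A_q)$ for $p,q\ge1$. The symmetric part of $\adj C$ is $bb^T+\adj G$, the off--diagonal entries of its skew part are $\pm(Gb)_p$, and $\det C=b^TGb+\det G$. This gives $b_pb_q$, $(A_p,A_0)$ and $(A_0,A_0)$.

Next let $y,y'$ be columns of $A$, put $y_0=y\cdot b$ and $y'_0=y'\cdot b$, and let $u_1,u_2,u_3$ be the standard basis of $\C^3$. Since $Bu=u\times b$, the minors that involve both $A$ and $C$ have as lowest forms the entries of
$$y\times Bu_q=y_0u_q-y_qb,\qquad(\adj B)y=y_0b,\qquad\det(y,y',Bu_q)=y_qy'_0-y_0y'_q.$$
The matrix $(y_0\delta_{pq}-b_py_q)$ has trace $2y_0$, so the span of its entries contains $y_0$ and all $b_py_q$. Together with the minors of $A$ this completes the list.
\end{proof}

\subsection{}\label{spin}
For the spin module put $\ve_{n+1}=0$ and identify $(p,q)\in\Pi$ with $\ve_p+\ve_q\in R_n^+$. The weights of $V(\omega_n)$ are the $\omega_n-\sum_{p\in I}\ve_p$ with $I\subseteq\{1,\dots,n\}$, each of multiplicity one. Essential exponents are supported on $R_n^+$. Any $\bs$ supported on $R_n^+$ with $\wt(\bs)=\sum_{p\in I}\ve_p$ has $\X^\bs v_{\omega_n}\neq0$ in $V(\omega_n)$, because $x_{-\beta}$ is injective on a weight space whose weight is positive on $\beta^\vee$. Hence the essential monomial of this weight is the smallest perfect matching of $I$ or of $I\cup\{n+1\}$, whichever has even size.

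\section{Tableaux, polytopes and PBW bases}\label{sec4}

In this section $\lambda=m\omega_i=h(\ve_1+\dots+\ve_i)$, so $h=m$ for $i<n$ and $h=m/2$ for $i=n$. We keep the notation of Section~\ref{fundamental}. By Proposition~\ref{reduction}, Theorem~B apart from favourability follows from the next lemma.

\begin{lem}\label{rect}\mbox{}
\begin{enumerate}
\item[(i)] For every $i$ we have $\dim S(\lie n^-)/\mathbf I_\lambda\le\dim V(\lambda)$.
\item[(ii)] If $i\le3$ or $i=n$, there are polytopes $P(m\omega_i)$ as in Proposition~\ref{reduction} which satisfy \eqref{goal}.
\end{enumerate}
\end{lem}

\subsection{}
Both parts use one dimension formula. Let $\mu$ be a partition with at most $i$ parts, and let $Q$ be a tableau of shape $\mu$ with entries $\le r$. Write $\ell(Q)$ for the number of entries $<r$ in its first row, and call $Q$ \emph{admissible} if
$$\mu_1+\ell(Q)\le2h.$$
Let $N_\mu$ be the number of all these tableaux and $K_\mu$ the number of admissible ones. Let $L(\mu)$ be the irreducible $\lie{so}_{2i}$--module of highest weight $(h-\mu_i,\dots,h-\mu_1)$, when this weight is dominant.

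Restrict $V(\lambda)$ to $\lie{so}_{2i}$ in $r$ steps, using Section~\ref{branching}. Each highest weight on the way has the form $(h-\nu_i,\dots,h-\nu_1,0,\dots,0)$ for a partition $\nu$. The interlacing conditions say that each step adds a horizontal strip to $\nu$, so that the steps form a tableau $Q$, and that $h-\ell(Q)\ge|h-\mu_1|$. As $\ell(Q)\le\mu_1$, the last condition is admissibility. Thus
\begin{equation}\label{dimension}
\dim V(\lambda)=\sum_\mu K_\mu\dim L(\mu).
\end{equation}

\subsection{Proof of Lemma~\ref{rect} (i)}
Let $\lie p$ be the parabolic subalgebra attached to $\omega_i$. Its Levi factor is $\lie{gl}(E)\oplus\lie{so}(W)$, and
$$\lie g/\lie p=\lie a\oplus\lie c,\qquad\lie a=E^*\otimes W=\lie a_1\oplus\dots\oplus\lie a_i,\qquad\lie c=\Lambda^2E^*,$$
where $\lie a_p=e_p^*\otimes W$. Since $x_{-\beta}\in\mathbf I_\lambda$ for $\beta\notin R_i^+$, the algebra $S(\lie n^-)/\mathbf I_\lambda$ is a quotient of $M=S(\lie g/\lie p)/J$, where $J$ is generated by
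$$\bu(\lie n^+)\circ x_{-\ve_1-\ve_{i+1}}^{m+1}\quad(\text{if }i<n)\qquad\text{and}\qquad\bu(\lie n^+)\circ x_{-\ve_1-\ve_2}^{2h+1}\quad(\text{if }i\ge2).$$
Both root vectors are lowest weight vectors for the Levi factor. Hence $J$ is stable under $\lie p$, and so under the parabolic group. With $\gamma=\ve_{i-1}+\ve_i$ we obtain
\begin{align}
&(e_1^*\otimes w)^{m+1}\in J\quad\text{for all isotropic }w\in W&&(i<n),\label{rel1}\\
&S^{2h+1}(\C x_{-\gamma}\oplus\lie a_{i-1}\oplus\lie a_i)\subseteq J&&(i\ge2).\label{rel2}
\end{align}
For \eqref{rel2}, note that $x_{-\gamma}$ is conjugate to $x_{-\ve_1-\ve_2}$ under $GL(E)$, and that its orbit in $\lie g/\lie p$ under the unipotent radical is $x_{-\gamma}+\lie a_{i-1}+\lie a_i$.

Let $M_0$ be the image of $S(\lie a)$ in $M$, and let $c_\mu$ be the multiplicity of the Schur module $\mathbb S_\mu(E^*)$ in $M_0$. Cauchy's formula $S(\lie a)=\bigoplus_\mu\mathbb S_\mu(E^*)\otimes\mathbb S_\mu(W)$ gives $c_\mu\le N_\mu$. As $M=S(\lie c)M_0$, formula \eqref{dimension} reduces (i) to two claims.

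\smallskip
\emph{Claim 1. If $U\subseteq M_0$ is a copy of $\mathbb S_\mu(E^*)$, then $\dim S(\lie c)U\le\dim L(\mu)$.}

For $i=1$ both sides equal $1$, so let $i\ge2$. A highest weight vector $u\in U$ has degree $\mu_1$ in $\lie a_i$ and degree $\mu_2$ in $\lie a_{i-1}$. By \eqref{rel2},
$$\mu_1+\mu_2\le2h\qquad\text{and}\qquad x_{-\gamma}^{2h-\mu_1-\mu_2+1}u=0.$$
The negative nilpotent subalgebra of $\lie{so}_{2i}$ is $(\lie n^-\cap\lie{gl}(E))\ltimes\lie c$. It acts on $M$, with $\lie c$ acting by multiplication, and $u$ generates $S(\lie c)U$. The simple roots of $\lie{so}_{2i}$ are $\gamma$ and those of $\lie{gl}(E)$. So $u$ satisfies the defining relations of $L(\mu)$ over this subalgebra, and the claim follows.

\smallskip
\emph{Claim 2. We have $c_\mu\le K_\mu$.}

If $\mu_1\le h$, every tableau of shape $\mu$ is admissible. The same holds if $i=n$ and $c_\mu\ne0$, for then $\ell(Q)=0$ and $\mu_1\le2h$. There remains the case $i<n$ and $\mu_1=m+d$ with $d>0$.

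The graded dual of $M_0$ is a space of polynomials $f(w_1,\dots,w_i)$ on $\lie a=W^i$. Its highest weight vectors of multidegree $\mu$ form a space of dimension $c_\mu$. Let $f$ be one of them and let $w$ be isotropic. By \eqref{rel1}, $f(w_1+\tau w,w_2,\dots)$ has degree at most $m$ in $\tau$. Therefore
$$f(w+\tau w_1,w_2,\dots)=\tau^{m+d}f(w_1+\tau^{-1}w,w_2,\dots)$$
is divisible by $\tau^d$. So $f$ vanishes to order at least $d$ along the irreducible quadric $(w_1,w_1)=0$, and $f=(w_1,w_1)^dg$. Here $g$ is a highest weight vector of multidegree $\bar\mu=(m-d,\mu_2,\dots,\mu_i)$ in the polynomial ring. Thus $c_\mu=0$ unless $\bar\mu$ is a partition, and in that case $c_\mu\le N_{\bar\mu}$. Appending $2d$ entries $r$ to the first row turns a tableau of shape $\bar\mu$ into an admissible one of shape $\mu$. Hence $N_{\bar\mu}\le K_\mu$.\qed

\subsection{}\label{three}
The main case of part (ii) is $i=3<n$. Write an exponent supported on $R_3^+$ as $(a,t)$, where $a_{pk}$ is the exponent of $A_{pk}$ and $t_p$ that of $b_p$; signs of monomials are ignored. Let $|a_p|$ be the sum of row $p$ of $a$. We define $P(m\omega_3)\subseteq\R_+^{R_3^+}$ by the following inequalities, where $\bp$ and $\bq$ are paths:
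\begin{equation}\label{polytope3}
\begin{aligned}
a(\bp)+a(\bq)&\le2m&&\text{if $\bq$ avoids the last column},\\
t_3+a(\bp\cup\bq)&\le2m,\\
t_2+t_3+|a_3|+a(\bp)&\le2m&&\text{if $\bp$ avoids the last row},\\
t_1+t_2+t_3+|a_2|+|a_3|&\le2m.
\end{aligned}
\end{equation}
For an integral $a$ let $(T,Q)$ be its pair of tableaux and $\mu$ their shape.

\begin{lem}\label{blocks}
The word of $a$ can be partitioned into strictly decreasing subwords, called \emph{blocks}, such that
\begin{itemize}
\item for each $k$, row $k$ of $T$ consists of the $k$--th smallest letters of the blocks;
\item at least $\mu_1-\ell(Q)$ blocks are single letters from the last column of $a$.
\end{itemize}
\end{lem}

\begin{proof}
We update the blocks as each letter $y$ is inserted, keeping the first property.
\begin{itemize}
\item If $y$ bumps nothing, it starts a new block.
\item If $y$ bumps a $3$ from the first row, there is a block $3$. Append $y$ to it.
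\item If $y=1$ bumps a $2$ and the second row has no $3$, there is a block $2$. Append $y$ to it.
\item If $y=1$ bumps a $2$, which bumps a $3$, append $y$ to a block $32$ if there is one. Otherwise there are blocks $31$ and $2$, and we replace them by $1$ and $32y$.
\end{itemize}
In the last replacement the $3$ does precede the $2$. Indeed, a block $31$ is only created when the first row has no $2$, and a block $2$ is only created from the letter being inserted.

Exactly $\mu_1-\ell(Q)$ letters of the last column bump nothing. The letters of a column increase weakly, so these are the final letters of the word, and they remain single.
\end{proof}

\subsection{Proof of Lemma~\ref{rect} (ii) for $i=3<n$}
Let $(\nu_1,\nu_2)$ be the shape filled by the entries $\le2$ of $T$, let $\rho$ be the number of entries $1$, and put $\kappa=|\mu|-2m$. By Section~\ref{rsk}, the first line of \eqref{polytope3} says that $Q$ is admissible. The other three lines say that
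\begin{equation}\label{fibre}
\kappa+t_3\le\mu_3,\qquad\kappa+t_2+t_3\le\nu_2,\qquad\kappa+t_1+t_2+t_3\le\rho.
\end{equation}
So for fixed $\mu$ the pairs $(T,t)$ correspond to the Gelfand--Tsetlin patterns with rows
$$(\mu_1,\mu_2,\mu_3,\kappa),\qquad(\nu_1,\nu_2,\kappa+t_3),\qquad(\rho,\kappa+t_2+t_3),\qquad(\kappa+t_1+t_2+t_3).$$
The top row has differences $\mu_1-\mu_2$, $\mu_2-\mu_3$ and $2m-\mu_1-\mu_2$. These are the Dynkin labels of $L(\mu)$ for $\lie{so}_6\cong\lie{sl}_4$, so there are $\dim L(\mu)$ patterns. Now \eqref{dimension} gives $|S(m\omega_3)|=\dim V(m\omega_3)$.

To prove $S(m\omega_3)\subseteq\Gamma(m\omega_3)$, take an order beginning with
$$b_1\prec b_2\prec b_3\prec A_{1r}\prec A_{2r}\prec A_{3r}\prec A_{1,r-1}\prec\dots\prec A_{31}.$$
Regard a block as a monomial in the entries of $A$. It is the antidiagonal term of a minor, which is the initial monomial of that minor. We also allow empty blocks. A \emph{decorated block} is a block with set of letters $I$, multiplied by an element of $D_I$, where
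$$D_\emptyset=\{1,b_1,b_2,b_3\},\qquad D_{12}=\{1,b_1,b_2\},\qquad D_1=D_{13}=\{1,b_1\},$$
and $D_I=\{1\}$ otherwise. Call a block \emph{short} if it has at most one letter, and \emph{long} if not. Taking initial monomials in Lemma~\ref{forms}, we find in $\es(\omega_3)$:
\begin{itemize}
\item every decorated long block. This comes from the minors; the pairs of rows $(0,1)$, $(0,2)$, $(0,3)$ give $b_2$ times a block $21$, $b_1$ times a block $21$, and $b_1$ times a block $31$.
\item every product of two decorated short blocks of which at least one is empty. This comes from $b_pb_q$ and $b_pA_{qk}$.
\item every product of two decorated single letters from the last column. This comes from $(A_p,A_q)$.
\end{itemize}

Given $(a,t)\in S(m\omega_3)$, take the blocks of Lemma~\ref{blocks} and add $n_\emptyset=2m-\mu_1-\mu_2\ge0$ empty ones. Let $n_I$ be the number of blocks with set of letters $I$. Then $\mu_3=n_{123}$, $\nu_2=\mu_3+n_{12}$ and $\rho=\nu_2+n_1+n_{13}$. Hence \eqref{fibre} becomes
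$$t_3\le n_\emptyset,\qquad t_2+t_3\le n_\emptyset+n_{12},\qquad t_1+t_2+t_3\le n_\emptyset+n_{12}+n_1+n_{13}.$$
So we can distribute the factors $b_3$, then $b_2$, then $b_1$ as decorations.

There are $\mu_2$ long blocks and $2(m-\mu_2)$ short ones. At most $\ell(Q)-\mu_2$ single letters lie outside the last column, and $\ell(Q)-\mu_2\le n_\emptyset$ by admissibility. Pair each of them with an empty block, and pair the remaining short blocks arbitrarily. This writes $(a,t)$ as a product of $m$ elements of $\es(\omega_3)$.\qed

\subsection{Proof of Lemma~\ref{rect} (ii) in the remaining cases}
Let $i\le2$ and $i<n$. Realize $\lie g$ on the last $n$ nodes of the diagram $\tt B_{n+3-i}$, so that its node $i$ becomes node $3$. Then $V(m\omega_i)=\bu(\lie n^-)v_{m\omega_3}$. A monomial whose weight is a sum of roots of $\lie g$ involves only roots of $\lie g$, and being essential is a condition within one weight space. So $\es(m\omega_i)$ consists of the elements of $\es(m\omega_3)$ supported on the roots of $\lie g$. The factors of such a monomial have the same property. Hence \eqref{goal} holds for the face $P(m\omega_i)$ of $P(m\omega_3)$ on which all other coordinates vanish.

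Let $i=n$. Define $P(m\omega_n)\subseteq\R_+^\Pi$ by bounding the sum along every chain by $m$. It has $\dim V(m\omega_n)$ lattice points by Section~\ref{minuscule}. Put $(p,q)\prec(p',q')$ if $q>q'$, or if $q=q'$ and $p<p'$. The smallest perfect matching of a set is then the nested one, and the nested matchings are the antichains of $\Pi$. By Section~\ref{spin} they form $\es(\omega_n)$. Dividing a monomial in $S(m\omega_n)$, $m\ge1$, by the antichain of minimal elements of its support gives a monomial in $S((m-1)\omega_n)$. By induction $S(m\omega_n)\subseteq\Gamma(m\omega_n)$.\qed

\section{Polytopes and PBW bases for \texorpdfstring{$\lie{so}_7$}{so7}}\label{sec5}

\subsection{}
Let $n=3$ and $\lambda=m_1\omega_1+m_2\omega_2+m_3\omega_3$. As in \cite{BK}, the indices $1,\dots,9$ refer to the roots
$$\ve_1+\ve_2,\quad\ve_1+\ve_3,\quad\ve_2+\ve_3,\quad\ve_1,\quad\ve_2,\quad\ve_1-\ve_3,\quad\ve_2-\ve_3,\quad\ve_3,\quad\ve_1-\ve_2,$$
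and $(a,b,c)$ stands for $am_1+bm_2+cm_3$. We abbreviate $s_2+s_3+s_4$ to $s_{234}$, and so on. The polytope $P(\lambda)\subseteq\R_+^9$ of \cite{BK} is given by
\begin{multicols}{2}
\begin{enumerate}
\item $s_{23489}\le(1,1,1)$
\item $s_{34589}\le(1,1,1)$
\item $s_{45689}\le(1,1,1)$
\item $s_{56789}\le(1,1,1)$
\item $s_{358}\le(0,1,1)$
\item $s_{578}\le(0,1,1)$
\item $s_{679}\le(1,1,0)$
\item $s_7\le(0,1,0)$
\item $s_8\le(0,0,1)$
\item $s_9\le(1,0,0)$
\item $s_{3456789}\le(1,2,1)$
\item $s_{1234579}\le(1,2,1)$
\item $s_{1345679}\le(1,2,1)$
\item $s_{2345789}\le(1,2,1)$
\item $s_{1234567}+2s_9\le(2,2,1)$
\item $s_{2345678}+2s_9\le(2,2,1)$
\item $s_{12678}+2s_{3459}\le(2,3,2)$
\item $s_{267}+2s_{34589}\le(2,3,2)$
\item $s_{34679}+2s_{58}\le(1,2,2)$
\end{enumerate}
\end{multicols}
These inequalities will play no role before Section~\ref{hall}.

\subsection{}
We use two orders on the variables. The first begins with $z_7\prec z_8\prec z_2\prec z_4$ and the second with $z_7\prec z_8\prec z_2\prec z_6$; they may be completed arbitrarily. We write $\es,\Gamma$ for the first and $\es',\Gamma'$ for the second.

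Apart from monomials, Lemma~\ref{forms} provides $2\underline{z_2z_6}+2z_1z_9+z_4^2$ for $\omega_1$. For $\omega_2$ we have $B_{12}=z_1$, $A_1=(z_6,z_2,z_4)$ and $A_2=(z_7,z_3,z_5)$, and we get
$$2\underline{z_2z_6}+z_4^2,\quad2\underline{z_3z_7}+z_5^2,\quad z_3z_6-\underline{z_2z_7},\quad z_5z_6-\underline{z_4z_7},\quad\underline{z_2z_5}-z_3z_4,\quad2z_3z_6+z_4z_5.$$
The last polynomial is the sum of the third one and $(A_1,A_2)$. The underlined monomials are initial for both orders. For $\omega_3$, the smallest of the matchings $z_1z_8$, $z_2z_5$, $z_3z_4$ is $z_1z_8$ for both orders. Put $z_0=1$ and
$$\sigma_1=\{z_0,z_1\},\quad\sigma_2=\{z_0,z_2\},\quad\sigma_3=\{z_0,z_1,z_2\},\quad\sigma_4=\sigma_3\cup\{z_4\},\quad\sigma_5=\sigma_4\cup\{z_3\}.$$
We have found $7$, $21$ and $8$ essential monomials, hence all of them:
\begin{equation}\label{families}
\begin{aligned}
\es(\omega_1)&=\{z_9\}\ \cup\ z_6\sigma_2\ \cup\ \sigma_4,\\
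\es(\omega_2)&=z_6\sigma_3\ \cup\ z_5\sigma_4\ \cup\ z_7\sigma_5\ \cup\ \sigma_1\sigma_5,\\
\es(\omega_3)&=\{z_5\}\ \cup\ z_8\sigma_1\ \cup\ \sigma_5.
\end{aligned}
\end{equation}
The sets $\es'(\omega_i)$ are the same, except that $z_4z_5$ is replaced by $z_3z_6$.

We call the ten sets in \eqref{families} \emph{families}, and view each $\sigma_k$ in them as a \emph{slot} to be filled with one of its letters. A \emph{factorization} of an element of $\Gamma(\lambda)$ is an expression as an unordered product of $m_i$ factors from $\es(\omega_i)$, $i=1,2,3$, each labelled by its $i$. A \emph{move} replaces two factors by two factors with the same labels and the same product.

\begin{lem}\label{so7}\mbox{}
\begin{enumerate}
\item[(i)] Any two factorizations of an element of $\Gamma(\lambda)$ are connected by moves.
\item[(ii)] $|\Gamma(\lambda)|=\dim V(\lambda)$.
\item[(iii)] $|S(\lambda)|=|\Gamma(\lambda)|$ and $S(\lambda)\subseteq\Gamma'(\lambda)$.
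\end{enumerate}
\end{lem}

Parts (ii) and (iii) give \eqref{goal} for the second order, and hence Theorem~A apart from favourability.

\subsection{Proof of Lemma~\ref{so7} (i)}
Call a factorization \emph{reduced} if it does not use both of the families $\sigma_4$ and $z_6\sigma_3$, nor both of $\sigma_1\sigma_5$ and $\{z_5\}$. Since $\sigma_3\subseteq\sigma_1\sigma_2$ and $\sigma_1\subseteq\sigma_4\subseteq\sigma_5$, we have
$$\sigma_4\cdot z_6\sigma_3\subseteq z_6\sigma_2\cdot\sigma_1\sigma_5,\qquad\sigma_1\sigma_5\cdot z_5\subseteq z_5\sigma_4\cdot\sigma_5.$$
The corresponding moves pass a $z_6$ or a $z_5$ to a factor with a smaller label. So finitely many of them make any factorization reduced.

In a factorization of $z^\bs$, let $j$ and $k$ be the numbers of factors from $z_6\sigma_3$ and from $\{z_5\}$. The multiplicities of the families, arranged as in \eqref{families}, are
\begin{equation}\label{multiplicities}
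\begin{array}{llll}
s_9,&s_6-j,&m_1-s_{69}+j;\\
j,&s_5-k,&s_7,&m_2-s_{57}-j+k;\\
k,&s_8,&m_3-s_8-k.
\end{array}
\end{equation}
The factorization is therefore reduced exactly when
\begin{equation}\label{jk}
j=\max(0,\,s_{69}-m_1),\qquad k=\max(0,\,s_{57}+j-m_2).
\end{equation}
Thus two reduced factorizations of $z^\bs$ are two fillings of the same list of slots with the same multiset of letters $z_0,\dots,z_4$.

Take a slot $\sigma$ of least size at which the fillings differ, with letter $y$ in the first and $y'$ in the second. If $|\sigma|=2$, we may assume $y=z_0$ by symmetry. In the first filling, $y'$ occupies another slot $\tau$ at which the two differ. Then $y\in\tau$, because either $y=z_0$, or $3\le|\sigma|\le|\tau|$ and so $\sigma\subseteq\tau$. Exchange the letters of $\sigma$ and $\tau$ in the first filling. This is a move, or no change at all if both slots belong to one factor, and it lowers the number of slots at which the fillings differ.\qed

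\subsection{Proof of Lemma~\ref{so7} (ii)}
First let $\lambda$ be a sum of two fundamental weights. By \eqref{multiplicities} and \eqref{jk}, $\Gamma(\lambda)$ is the disjoint union of the products of two families, with the two non--reduced pairs left out. For two slots we have $|\sigma\tau|=|\sigma||\tau|-\binom{|\sigma\cap\tau|}2$. Sorting monomials by their degree in $z_2,z_3,z_4$ gives $|\sigma_1^2\sigma_5^2|=5+12+18=35$ and
$$|\sigma_k\sigma_1\sigma_5|=4+9,\quad3+7+6,\quad4+9+6,\quad4+9+10,\quad4+9+12\qquad(k=1,\dots,5).$$
Taking the families in the order of \eqref{families}, we obtain
$$\begin{array}{c|l}
\lambda&|\Gamma(\lambda)|\\\hline
2\omega_1&(1+2+4)+(3+7)+10=27\\
2\omega_2&(6+9+12+19)+(10+14+23)+(15+25)+35=168\\
2\omega_3&(1+2+5)+(3+9)+15=35\\
\omega_1+\omega_2&(3+4+5+9)+(5+7+9+16)+(10+14+23)=105\\
\omega_1+\omega_3&(1+2+5)+(2+4+9)+(4+7+14)=48\\
\omega_3+\omega_2&(3+4+5)+(5+7+9+13)+(12+14+15+25)=112
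\end{array}$$
These are the dimensions given by Weyl's formula.

For general $\lambda$, choose a basis of each $F(V(\omega_i))$ whose initial terms are the monomials in $\es(\omega_i)$. A factorization $\Phi$ of $z^\bs$ then gives a product $f_\Phi$ with initial term $z^\bs$, and these products span $F(V(\lambda))$. Let $F_{\succ\bs}$ be the span of those with a larger initial term. We claim that
$$f_\Phi-f_\Psi\in F_{\succ\bs}\quad\text{for any two factorizations $\Phi,\Psi$ of $z^\bs$}.$$
In the six cases above, one product for each element of $\Gamma(\lambda)$ gives a basis of $F(V(\lambda))$ with distinct initial monomials. The claim holds there because all monomials of $f_\Phi-f_\Psi$ are larger than $z^\bs$. Multiplying by the unchanged factors proves it whenever $\Phi$ and $\Psi$ differ by a move, and (i) proves it in general.

By descending induction on $\bs$, one product for each element of $\Gamma(\lambda)$ suffices to span $F(V(\lambda))$. So $\dim V(\lambda)\le|\Gamma(\lambda)|$, and \eqref{semigroup} gives equality.\qed

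\subsection{Proof of Lemma~\ref{so7} (iii)}\label{hall}
Let $\bs\in\Z_+^9$ and define $j,k$ by \eqref{jk}, so that
$$k=\max(0,\ s_{57}-m_2,\ s_{5679}-m_1-m_2).$$
Then $\bs\in\Gamma(\lambda)$ if and only if the numbers \eqref{multiplicities} are non--negative and the letters $z_1,\dots,z_4$ of $z^\bs$ fit into distinct slots. Non--negativity gives the first three conditions in the table below. A slot that accepts $z_3$ accepts $z_4$, and one that accepts $z_4$ accepts $z_1$ and $z_2$. So in Hall's marriage theorem it suffices to test the sets of letters
$$\{z_3\},\quad\{z_3,z_4\},\quad\{z_2,z_3,z_4\},\quad\{z_1,z_3,z_4\},\quad\{z_1,z_2,z_3,z_4\}.$$
Counting with \eqref{multiplicities} the slots that meet each set gives the other five conditions.

Let $L_p$ be the right side minus the left side of inequality $(p)$, and put $\delta=(1,1,1)-s_{345689}$. The second column of the table results from expanding the maxima $j$ and $k$.
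$$\begin{array}{l|l}
s_9\le m_1&(10)\\
s_7+j\le m_2&(8),\ (7)\\
s_8+k\le m_3&(9),\ (6),\ (4)\\
s_{358}+j\le(0,1,1)&(5),\ s_4+\delta\ge0\\
s_{34689}+k\le(1,1,1)&s_5+\delta\ge0,\ (11),\ L_7+\delta\ge0\\
s_{23489}+k\le(1,1,1)&(1),\ (14),\ (16)\\
s_{1345679}\le(1,2,1)&(13)\\
s_{1234579}+j\le(1,2,1)&(12),\ (15)
\end{array}$$
The five inequalities of $P(\lambda)$ that do not appear here are given by
$$L_3=s_3+\delta,\quad L_2=s_6+\delta,\quad L_{19}=L_6+\delta,\quad L_{17}=L_{12}+\delta,\quad L_{18}=L_{14}+\delta.$$
Put $d=\max(0,-\delta)$. Both $\Gamma(\lambda)$ and $S(\lambda)$ require the non--negativity of
\begin{equation}\label{neutral}
s_1,\,s_2,\,s_7,\,s_8,\,s_9,\quad L_1,\,L_4,\,L_5,\,L_8,\,L_9,\,L_{10},\,L_{11},\,L_{13},\,L_{15},\,L_{16}.
\end{equation}
The remaining conditions on $\bs\in\Z^9$ are
\begin{align*}
\Gamma(\lambda):&\qquad s_3,s_6,L_6,L_{12},L_{14}\ge0,\qquad s_4,s_5,L_7\ge d,\\
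S(\lambda):&\qquad s_3,s_6,L_6,L_{12},L_{14}\ge d,\qquad s_4,s_5,L_7\ge0.
\end{align*}
Multiplying $z^\bs$ by $z_3z_6/z_4z_5$ raises each of the first five quantities by $1$, lowers each of the last three by $1$, and fixes $\delta$ and \eqref{neutral}. Hence
$$\varphi:\Gamma(\lambda)\longrightarrow S(\lambda),\qquad z^\bs\longmapsto z^\bs\Big(\frac{z_3z_6}{z_4z_5}\Big)^d$$
is a bijection.

It remains to show $\varphi(z^\bs)\in\Gamma'(\lambda)$. The function $\delta$ is additive over the factors of a factorization. By \eqref{families}, it equals $-1$ on $z_4z_5\in z_5\sigma_4$, and $0$ or $1$ on all other factors. A factor with $\delta=1$ has a slot $\sigma_4$ or $\sigma_5$ filled with a letter of $\sigma_3$. Exchanging this letter with the $z_4$ of a factor $z_4z_5$ produces two factors with $\delta=0$. So $z^\bs$ has a factorization in which $1$ and $-1$ do not both occur, and this one contains $z_4z_5$ exactly $d$ times. Replacing these factors by $z_3z_6$ shows that $\varphi(z^\bs)\in\Gamma'(\lambda)$.\qed

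\section{Favourable modules}\label{sec6}

By definition \cite{FFL3}, $V(\lambda)$ is \emph{favourable} if, for some homogeneous monomial order, $\es(\lambda)$ is the set of lattice points of a normal polytope and
$$\dim\bu(\lie n^-)v_\lambda^{\otimes k}=|\es(\lambda)^k|\qquad\text{for all }k\ge1.$$
In the situations of Theorem~A and Theorem~B\,(b), Lemmas~\ref{so7} and~\ref{rect} allow us to apply Proposition~\ref{reduction}. It gives the first condition, and also $\es(\lambda)^k=\es(k\lambda)$. Since $\bu(\lie n^-)v_\lambda^{\otimes k}\cong V(k\lambda)$, the second condition follows. This completes the proofs of Theorems~A and~B.\qed

\begin{thebibliography}{99}

\bibitem{ACGK} M. Akhtar, T. Coates, S. Galkin and A. Kasprzyk, \emph{Minkowski polynomials and mutations}, SIGMA \textbf{8} (2012), 094.

\bibitem{BD} T. Backhaus and C. Desczyk, \emph{PBW filtration: Feigin--Fourier--Littelmann modules via Hasse diagrams}, J. Lie Theory \textbf{25} (2015), 815--856.

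\bibitem{BK} T. Backhaus and D. Kus, \emph{The PBW filtration and convex polytopes in type $\tt B$}, J. Pure Appl. Algebra \textbf{223} (2019), 245--276. References are to arXiv:1504.06522.

\bibitem{FFL1} E. Feigin, G. Fourier and P. Littelmann, \emph{PBW filtration and bases for irreducible modules in type $A_n$}, Transform. Groups \textbf{16} (2011), 71--89.

\bibitem{FFL2} E. Feigin, G. Fourier and P. Littelmann, \emph{PBW filtration and bases for symplectic Lie algebras}, Int. Math. Res. Not. (2011), 5760--5784.

\bibitem{FFL3} E. Feigin, G. Fourier and P. Littelmann, \emph{Favourable modules: filtrations, polytopes, Newton--Okounkov bodies and flat degenerations}, Transform. Groups \textbf{22} (2017), 321--352.

\bibitem{FM} E. Feigin and I. Makhlin, \emph{Truncated Grassmannians: polytopes, representations, and Cauchy formulas}, arXiv:2610.40891.

\bibitem{F} W. Fulton, \emph{Young tableaux}, Cambridge University Press, 1997.

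\bibitem{GW} R. Goodman and N. Wallach, \emph{Symmetry, representations, and invariants}, Springer, 2009.

\bibitem{G1} A. Gornitskii, \emph{Essential signatures and canonical bases for irreducible representations of $D_4$}, arXiv:1507.07498.

\bibitem{G2} A. Gornitskii, \emph{Essential signatures and monomial bases for $B_n$ and $D_n$}, arXiv:1611.07381.

\bibitem{H} J. Humphreys, \emph{Introduction to Lie algebras and representation theory}, Springer, 1972.

\bibitem{M} I. Makhlin, \emph{FFLV-type monomial bases for type $B$}, Algebr. Comb. \textbf{2} (2019), 305--322.

\bibitem{P} R. Proctor, \emph{Bruhat lattices, plane partition generating functions, and minuscule representations}, European J. Combin. \textbf{5} (1984), 331--350.

\bibitem{RS} L. Robbiano and M. Sweedler, \emph{Subalgebra bases}, in: Commutative algebra (Salvador, 1988), Lecture Notes in Math. 1430, Springer, 1990, 61--87.

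\bibitem{St} R. Stanley, \emph{Two poset polytopes}, Discrete Comput. Geom. \textbf{1} (1986), 9--23.

\bibitem{Stu} B. Sturmfels, \emph{Gr\"obner bases and Stanley decompositions of determinantal rings}, Math. Z. \textbf{205} (1990), 137--144.

\end{thebibliography}

\end{document}
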